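# Free boundary Hamiltonian stationary discs: removing the Legendrian and the regularity hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaia proved that a free boundary Hamiltonian stationary Lagrangian disc in $\mathbb C^2$ of class $C^1\cap W^{2,1}$, with continuous Lagrangian angle and Legendrian boundary, is minimal, and is flat if its boundary lies on the unit sphere. He asked whether the Legendrian hypothesis can be removed for the sphere, and whether $W^{1,2}$ regularity suffices. We answer the first question in both of its forms. The hypothesis is unnecessary for discs contained in the ball. Without containment there are infinitely many explicit real-analytic counterexamples. We also prove Gaia's rigidity theorem for $W^{1,2}$ maps, his minimality theorem for continuous $W^{1,2}$ maps, and rigidity without a Legendrian hypothesis in every dimension.

## 1. Introduction

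### Setting

Let $D$ be the open unit disc, $\mathbb B$ the open unit ball, and $\langle\cdot,\cdot\rangle$ the real inner product. Put $J(a,b)=(-\bar b,\bar a)$ on $\mathbb C^2$. A map $u\in W^{1,2}(D,\mathbb C^2)$ is weakly conformal and Lagrangian exactly when
$$u_y=e^{i\beta}Ju_x\quad\text{a.e.}\tag{1}$$
for a real function $\beta$. The function $e^{i\beta}$ is the Lagrangian angle, written $\bar g$ in [G]. By a **Lagrangian disc** we mean a nonconstant $u\in W^{1,2}$ satisfying (1) with $\beta\in C^0(\overline D)$. No other regularity is included in this term.

Let $\Omega\subset\mathbb C^2$ be a smooth domain with unit normal $N$, and suppose $u(\partial D)\subset\partial\Omega$. We call $u$ **stationary** if, for every $a\in\overline D$ and almost every $r>0$, the set $\omega=B_r(a)\cap\overline D$ satisfies
$$\int_\omega\langle du,d(i\nabla f(u))\rangle=0\tag{2}$$
for all $f\in C_c^\infty(\mathbb C^2)$ that vanish near $u(\partial\omega\cap D)$ and satisfy $\langle i\nabla f,N\rangle=0$ near $u(\overline\omega\cap\partial D)$ in $\partial\Omega$. Images of curves mean closed essential images of traces. This is Gaia's "$\Omega$-free boundary Hamiltonian stationary with the localization property" [G, Definition 2.1], required only for round $\omega$.

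The boundary is **Legendrian** if $\langle u_\tau,iN(u)\rangle=0$ on $\partial D$. For $W^{1,2}$ maps this means that
$$\int_D\langle d(\zeta\, iN(u))\wedge du\rangle=0\quad\text{for all }\zeta\in C^\infty(\overline D),$$
with $N$ extended smoothly. We call $u$ **flat** if it is a finite Blaschke product onto the unit disc of a Lagrangian plane through $0$.

### Previous results

Nitsche [N] and Fraser–Schoen [FS] proved that free boundary minimal discs in a ball are equatorial. For minimal or self-similar Lagrangians with Legendrian boundary, rigidity and classification theorems are due to Li–Wang–Weng [LWW], Luo–Sun [LS], Gao–Ma–Yao [GMY] and Gao–Luo–Ma–Yin [GLMY]. For Hamiltonian stationary surfaces, the best result I know is the following.

**Theorem (Gaia [G, Theorems 1.1 and 1.2]).** *Let $u\in C^1\cap W^{2,1}(\overline D)$ be a stationary Lagrangian disc with Legendrian boundary, immersed away from finitely many interior points. Then $u$ is a branched free boundary minimal immersion with constant angle. If $\Omega=\mathbb B$, its image is an equatorial Lagrangian disc.*

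Gaia asks whether $u\in W^{1,2}$ suffices (Question 1), and whether the Legendrian condition can be removed for $\Omega=\mathbb B$ (Question 3). Recently Gao–Wang–Zhu [GWZ] derived the natural boundary conditions for smooth immersions with general boundary, and proved compactness in the orthogonal case. I know of no earlier rigidity theorem for this variational problem in the ball that allows non-Legendrian boundary.

### New results

**Theorem A.** *Let $\Omega=\mathbb B$, and let $u$ be a stationary Lagrangian disc which is a $C^1$ immersion on a neighbourhood of $\partial D$ in $\overline D$. If $u(D)\subset\overline{\mathbb B}$, then $u$ is flat.*

Containment in the ball is the usual convention in free boundary problems, but [G] does not assume it. It cannot be dropped. Write $[z]=(\operatorname{Re}z,\operatorname{Im}z)\in\mathbb R^2\subset\mathbb C^2$.

**Theorem B.** *Let $R>0$ solve $\tan R=R$. With $r=|z|^2$, the map*
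$$u_R(z)=\frac{\sqrt R}{\sin R}\,e^{i\operatorname{Re}z^2}\left(\frac{\sin r}{r}\,[z]+i\,\frac{r\cos r-\sin r}{r^3}\,[z^3]\right),\qquad |z|\le\sqrt R,$$
*is a real-analytic conformal Lagrangian immersion. It embeds the boundary circle in $\partial\mathbb B$ and is stationary for $\Omega=\mathbb B$. Its angle is $\beta=2\operatorname{Re}z^2$, so it is not minimal. Different $R$ give noncongruent immersions.*

Thus, under Gaia's remaining hypotheses, the properties "flat", "Legendrian boundary" and "contained in the ball" are equivalent, and they can fail. This settles Question 3.

**Theorem C.** *Let $u$ be a stationary Lagrangian disc with Legendrian boundary.*

1. *If $\Omega$ is any smooth domain and $u\in C^0(\overline D)$, then $\beta$ is constant. Moreover $u\in C^\infty(\overline D)$ is a branched minimal immersion meeting $\partial\Omega$ orthogonally.*
2. *If $\Omega=\mathbb B$, then $u$ is flat. No continuity of $u$ is assumed.*

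This answers Question 1 for the ball, and for general $\Omega$ among continuous maps.

**Theorem D.** *Let $M^n$, $n\ge2$, be compact and connected with nonempty boundary. Let $u:M\to\overline{\mathbb B}\subset\mathbb C^n$ be a smooth Lagrangian immersion with $u(\partial M)\subset\partial\mathbb B$, satisfying (2) on small balls $\omega\subset M$ for the induced metric. Suppose $u$ is exact and has zero Maslov class, as holds when $H^1(M;\mathbb R)=0$. Then $u$ is a diffeomorphism onto an equatorial Lagrangian $n$-disc.*

I do not remove the boundary regularity hypothesis from Theorem A, or the continuity of $u$ from Theorem C(1).

## 2. The first variation

Put $E=|u_x|^2$ and $L=e^{i\beta}J$. The map $J$ is an antilinear isometry commuting with $SU(2)$, and $L^2=-1$. Equation (1) says $e^{-i\beta}{*du}=-J\,du$, so
$$\operatorname{div}(e^{-i\beta}\nabla u)=0.\tag{3}$$

**Proposition 1.** *For a stationary Lagrangian disc, $\beta$ is harmonic, $u$ is smooth in $D$, and $\log|u_x|+\beta^2/8$ is subharmonic.*

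This is proved in Section 6, independently of the intervening material.

Let $(\nu,\tau)$ be the outer normal and positive tangent of $\partial D$. Near a boundary point we use conformal coordinates in which $D=\{y>0\}$, $\tau=\partial_x$ and $\nu=-\partial_y$. We write $B^+=B\cap\{y>0\}$. The symbol $\|h\|_X$ denotes the root mean square of $h$ over $X$.

Let $G$ be a harmonic conjugate of $\beta$, so $dG=*d\beta$. It has nontangential boundary values, and its nontangential maximal function is in $L^2$. Since $\beta$ is uniformly continuous,
$$(1-|z|)|\nabla G|=(1-|z|)|\nabla\beta|\to0\quad\text{as }|z|\to1.\tag{4}$$
Hence $G$ grows at most logarithmically and, locally uniformly in $x$,
$$\|G-G(x+ir)\|_{B^+_{2r}(x)}\to0\quad\text{as }r\to0.\tag{5}$$

By (3), $\Delta u=i\nabla\beta\cdot\nabla u$. Equivalently, the form
$$\Theta=*du+iG\,du$$
is closed. This form underlies [GOR], [G, §4.2] and the boundary condition of [GWZ].

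For $V=1_\omega\, i\nabla f(u)$, symmetry of the Hessian gives $\langle dV\wedge i\,du\rangle=0$. So (2) reads
$$\Lambda(V):=\int_D\langle dV\wedge\Theta\rangle=0.\tag{6}$$
If $u\in W^{1,p}$ with $p>2$, then $\Theta\in L^2$, and $\Lambda(V)$ depends only on the trace of $V\in W^{1,2}$. If $u$ is $C^1$ up to the boundary, then
$$\Lambda(V)=\int_{\partial D}\langle V,u_\nu+iGu_\tau\rangle.\tag{7}$$

**Test functions.** Near a point of $\partial\Omega$ there is a submersion $\pi$ to $\mathbb R^2$ with $\ker d\pi=\mathbb CN$ along $\partial\Omega$. To obtain it, take a flow box for $iN$ and extend constantly along normals. Every function of $\pi$ has gradient orthogonal to $\mathbb CN$ on $\partial\Omega$.

Such functions can be **patched**. Suppose $u$ is continuous and injective on a small $\overline\omega$, and let $t_0<\dots<t_m$ lie in the arc $\omega\cap\partial D$. Let $f_1,\dots,f_m$ be functions of $\pi$, put $f_0=f_{m+1}=0$, and assume $f_l=f_{l+1}$ near $u(t_l)$. Then there is a test function for (2) which equals $f_l$ near $u([t_{l-1},t_l])$ and vanishes near the rest of $u(\partial\omega)$. Indeed, these compact sets meet only at the points $u(t_l)$, where the germs agree.

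**Lemma 2.** *Let $u$ be a stationary Lagrangian disc.*

(a) *If $u$ is a $C^1$ immersion near a boundary point, then $\langle u_\nu,iN\rangle=0$ there.*

(b) *If $\Omega=\mathbb B$, $u\in C^1(\overline D)$, $\beta$ is constant and $u_\nu\in\mathbb Ru$ on $\partial D$, then $u$ is flat.*

*Proof.* (a) Choose $\omega$ on which $u$ is injective. Use $f=\chi d_\Omega$, where $d_\Omega$ is the signed distance and $\chi$ has small support. On $\partial\Omega$ we have $i\nabla f=\chi\, iN$, so (7) gives $\int\chi(u)\langle iN,u_\nu\rangle=0$.

(b) As in [G], write $u_\nu=\mu u$. Then $u_\tau=\mu Lu$ with $L$ constant. So $u(\partial D)$ lies in a Lagrangian plane $\Pi=\operatorname{span}_{\mathbb R}(p,Lp)$. Being harmonic, $u$ maps into $\Pi$. By (1) it is holomorphic for $L$, and $|u|=1$ on $\partial D$. ∎

When $\Omega=\mathbb B$ we use the functions $s$ and $\phi$ defined by
$$s=\tfrac12(|u|^2-1),\qquad d\phi=\langle iu,du\rangle.$$
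The last form is closed because $u$ is Lagrangian. From $\Delta u=i\nabla\beta\cdot\nabla u$ we get
$$\Delta s=2E-\nabla\beta\cdot\nabla\phi,\qquad \Delta\phi=\nabla\beta\cdot\nabla s.\tag{8}$$

## 3. Proof of Theorem A

By Lemma 2(a), $\phi_\nu=0$ on $\partial D$. Expanding $u$ in the orthogonal frame $u_\nu,u_\tau,iu_\nu,iu_\tau$ gives
$$Eu=s_\nu u_\nu-\phi_\tau\, iu_\tau,\qquad E=s_\nu^2+\phi_\tau^2\quad\text{on }\partial D.\tag{9}$$
Let $Z=\{s_\nu=0\}\subset\partial D$. This is the closed set where $u_\tau\in\mathbb R\,iu$, that is, where $(\pi\circ u)_\tau=0$. Steps 1 and 2 show that $Z$ is negligible. Step 3 is the main identity.

### Step 1. The local boundary condition

Off $Z$ put $c=G+\phi_\tau/s_\nu$.

*Claim. Each boundary point lies in an open arc $I$ such that $c$ is a.e. equal to a single constant on $I\setminus Z$, and $Z\cap[x,x']$ is null whenever $x,x'\in I\setminus Z$.*

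Choose $I=\omega\cap\partial D$ with $u$ injective on $\overline\omega$. For a function $f$ of $\pi$, (9) gives
$$\langle i\nabla f(u),u_\nu+iGu_\tau\rangle=\begin{cases}c\,(f\circ u)_\tau&\text{off }Z,\\ \langle i\nabla f(u),u_\nu\rangle&\text{on }Z.\end{cases}$$

Near $x\notin Z$, some linear function of $\pi\circ u$ is an increasing $C^1$ coordinate. Composing it with a smooth step gives an $f$ such that $f\circ u$ rises from $0$ to $1$ in an arbitrarily short interval about $x$. Patch a step up at $x$, the constant $1$, and a step down at $x'$. Letting the steps shrink, (6) gives $c(x)=c(x')$ at Lebesgue points.

Subtract this constant from $G$, which does not affect (6). If the centre of $I$ is not in $Z$, shrink $I$ to avoid $Z$. Otherwise $u_\nu$ is nonzero and orthogonal to $\mathbb Cu$ at the centre. After shrinking $I$, some linear function $f_*$ of $\pi$ then satisfies $\langle i\nabla f_*(u),u_\nu\rangle>0$ on $I$. Multiplying the patched function by $f_*$ gives
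$$\int_{Z\cap[x,x']}\langle i\nabla f_*(u),u_\nu\rangle=0.$$
This proves the claim.

### Step 2. The set $Z$ contains no arc

On $Z$ we have $\phi_\tau\ne0$. Since $\int_{\partial D}d\phi=0$, it follows that $Z\neq\partial D$.

Suppose $Z$ contains an arc, and centre half-plane coordinates at an endpoint of a maximal one. After reflecting $x$, scaling, and replacing $u$ by $\bar u$ if necessary, the arc lies on the left and $\phi_x(0)=1$. Then $\nabla s(0)=0$ and $\nabla\phi(0)=(1,0)$. By Step 1 we can normalize $G$ so that, on the axis near $0$,
$$s=0,\qquad s_y=0\ \text{ for }x<0,\qquad Gs_y=\phi_x\ \text{ for a.e. }x>0.\tag{10}$$
We will show that this forces $\beta$ to be unbounded.

Let $I_r=(-r,r)$, let $G_r$ be the mean of $G$ on $B_r^+$, and put
$$Q(r)=\|G-G_r\|_{B_r^+}+\|\nabla s\|_{B_r^+}.$$
By (4) and (5), as $r\to0$ we have $Q(r)\to0$, $|G_r|\le C\log(1/r)$, and $G_{Rr}-G_r\to0$ for each fixed $R$.

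**Two consequences of (8).** Write $g=G-G_r$. By (8), $d(*ds-g\,d\phi)=2E\,dx\wedge dy$. Hence, for smooth $\zeta$ supported near $0$,
$$\int(\nabla\zeta\cdot\nabla s+2E\zeta)-\int g\,d\zeta\wedge d\phi=-\int_{\mathbb R}\zeta\,(s_y+g\phi_x)\,dx.\tag{11}$$

Also $d(g\,{*ds}-s\,{*dg}-\frac12g^2d\phi)=2Eg\,dx\wedge dy$. Multiply by a cutoff $\eta$ for $B_{r/2}\subset B_r$, integrate over $\{y>\delta\}$, and let $\delta\to0$. The boundary term $sg_y$ disappears by (4), and we obtain
$$-\int_{\mathbb R}\eta\big(gs_y+\tfrac12g^2\phi_x\big)=\int g\,(2E\eta+2\nabla\eta\cdot\nabla s+s\Delta\eta)-\tfrac12\int g^2\,d\eta\wedge d\phi.$$
Since $\phi_x$ is close to $1$, the Cauchy–Schwarz and Poincaré inequalities give
$$\|G-G_r\|_{I_{r/2}}\le C\big(Q(r)+\|s_y\|_{I_r}+r\big).\tag{12}$$

For $x>0$, (10) gives $G_rs_y-\phi_x=(G_r-G)s_y$. Therefore
$$G_r\,s_y(r\,\cdot)\to1_{\{x>0\}}\quad\text{in }L^2_{\rm loc}(\mathbb R).\tag{13}$$
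In particular $|G_r|\to\infty$, and $G_r$ has a fixed sign for small $r$.

**Blow-up.** Suppose $r_j\to0$ and $\mu_j>0$ satisfy
$$\limsup_j\frac{Q(Rr_j)}{\mu_j}\le C_0\ \text{ for all }R\ge1,\qquad \frac1{\mu_jG_{r_j}}\to\ell\in\mathbb R.\tag{14}$$
Then $r_j/\mu_j\to0$. Put
$$g_j=\frac{G(r_j\,\cdot)-G_{r_j}}{\mu_j},\qquad s_j=\frac{s(r_j\,\cdot)}{r_j\mu_j}.$$
For $R\ge1$ we have $\limsup\|\nabla s_j\|_{B_R^+}\le C_0$ and $\limsup\|g_j\|_{B_R^+}\le C(1+\log R)$. By (12) and (13), the traces of $g_j$ are bounded in $L^2_{\rm loc}$.

Locally, $g_j$ is the sum of a Poisson integral and a harmonic function that extends by odd reflection. So a subsequence converges in each $L^2(B_R^+)$ to a harmonic function $g_\infty$, with weak convergence of traces. By (11), $\Delta s_j$ is the divergence of a locally $L^2$-convergent field, plus a term tending uniformly to $0$. Since $s_j=0$ on the axis, a further subsequence converges strongly in each $W^{1,2}(B_R^+)$ to some $s_\infty$. The limit of (11) is
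$$\int(\nabla\zeta\cdot\nabla s_\infty+g_\infty\zeta_y)=-\int_{\mathbb R}\zeta\,(\ell\,1_{\{x>0\}}+g_\infty)\,dx.$$

Thus $s_\infty+\frac12yg_\infty$ is harmonic, vanishes on the axis, and has growth $O(R\log R)$. It therefore equals $ay$ for a constant $a$. Substituting back gives $g_\infty=2a-2\ell\,1_{\{x>0\}}$ on the axis. By its logarithmic growth,
$$g_\infty=\frac{2\ell}{\pi}\arg z+\text{const}.\tag{15}$$
If $\ell=0$, then $g_\infty=0$ because its mean on $B_1^+$ is zero. In that case $a=0$ and $s_\infty=0$ too.

**Conclusion of Step 2.** We first show that $q(r)=|G_r|Q(r)$ is bounded as $r\to0$. Otherwise choose $r_j\to0$ with $q(r_j)=\max_{[r_j,r_0]}q\to\infty$. Then (14) holds with $\mu_j=Q(r_j)$ and $\ell=0$. The limit is zero, whereas strong convergence gives $\|g_\infty\|_{B_1^+}+\|\nabla s_\infty\|_{B_1^+}=1$. This is a contradiction.

So (14) holds for every sequence $r_j\to0$, with $\mu_j=1/|G_{r_j}|$ and a fixed $\ell=\pm1$. By (15) and the Cauchy–Riemann equations,
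$$|G_r|\;r\frac{d}{dr}\beta(ir)\to\frac{2\ell}{\pi}.$$
Since $|G_r|\le C\log(1/r)$ and $\int_0 \frac{dr}{r\log(1/r)}=\infty$, the function $\beta$ is unbounded. This contradicts its continuity.

### Step 3. The integral identity

The complement of $Z$ is now dense. By Step 1, $Z$ is null and $c$ is constant a.e. on $\partial D$. Normalize $G$ so that
$$\phi_\tau=-Gs_\nu\quad\text{a.e. on }\partial D.$$

By (8), the field $\nabla\phi-s\nabla\beta$ is divergence free. Its normal component on $\partial B_\rho$ tends uniformly to $0$ as $\rho\to1$, by (4) and because $\phi_\nu=0$ and $|s|\le C(1-|z|)$. Testing with $\beta$ gives
$$\int_{B_\rho}\big(\nabla\phi\cdot\nabla\beta-s|\nabla\beta|^2\big)\to0.$$
On the other hand,
$$\int_{B_\rho}\nabla\phi\cdot\nabla\beta=\int_{B_\rho}d\phi\wedge dG=-\int_{\partial B_\rho}G\,d\phi\ \longrightarrow\ \int_{\partial D}G^2s_\nu.$$
We have proved, without using containment, that
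$$\boxed{\ \lim_{\rho\to1}\int_{B_\rho}\frac{|u|^2-1}{2}\,|\nabla\beta|^2=\int_{\partial D}G^2\,\langle u,u_\nu\rangle.\ }$$

If $|u|\le1$, the left side is nonpositive, while $\langle u,u_\nu\rangle=s_\nu>0$ a.e. Hence $G=0$ a.e. on $\partial D$, and so $G\equiv0$. Then $\beta$ is constant and $\phi_\tau=0$. By (9) and Lemma 2(b), $u$ is flat. ∎

## 4. Proof of Theorem B

The example comes from separating variables in (1), which is linear once $\beta$ is prescribed. This linear viewpoint is due to Hélein and Romon [HR]. The verification is direct.

Write $z=\rho e^{it}$ and $r=\rho^2$. Put $e_n=(\cos nt,\sin nt)$ and $e_n^\perp=Je_n$, and set $\beta=2r\cos2t$ and $G=2r\sin2t$. Up to the constant factor $1/a(R)$, the map is
$$u=e^{i\beta/2}(a\,e_1+ib\,e_3),\qquad a=\frac{\sin r}{\sqrt r},\quad b=\frac{r\cos r-\sin r}{r^{3/2}}.$$
The functions $a,b$ have no common positive zero, and they satisfy
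$$a'=\frac a{2r}+b,\qquad b'=-\frac{3b}{2r}-a.$$
Using $e_3=\cos2t\,e_1+\sin2t\,e_1^\perp$ and $e_1=\cos2t\,e_3-\sin2t\,e_3^\perp$, we find
$$\begin{aligned}e^{-i\beta/2}\rho u_\rho&=a\,e_1-3ib\,e_3-G\,(b\,e_3^\perp+ia\,e_1^\perp),\\ e^{-i\beta/2}u_t&=a\,e_1^\perp+3ib\,e_3^\perp+G\,(b\,e_3-ia\,e_1).\end{aligned}\tag{16}$$
The second line is $J$ applied to the first. Since $J$ is antilinear, $u_t=e^{i\beta}J(\rho u_\rho)$. This is (1), and $\beta+iG=2z^2$ is holomorphic.

**Immersion.** The formula in Theorem B is real analytic, and $u=[z]+O(|z|^3)$ at the origin. Suppose $du=0$ at some $z\neq0$. Real and imaginary parts in (16) give
$$a\,e_1=Gb\,e_3^\perp,\qquad 3b\,e_3=-Ga\,e_1^\perp.$$
These force $ab\ne0$, $G^2=3$, $\cos2t=0$ and $a=-2rb$. Hence $r=\sqrt3/2$ and $\tan r=2r=\sqrt3$. This is false, because $0<\sqrt3/2<\pi/3$.

**Boundary.** At $r=R$ we have $b=0$ and $a\neq0$. So
$$u_R=e^{iR\cos2t}(\cos t,\sin t)$$
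there, which is an embedded curve in $\partial\mathbb B$. By (16),
$$\rho u_\rho+iGu_t=(1+G^2)\,u\quad\text{at }r=R.$$
Thus (7) vanishes for every $V$ tangent to the sphere along the boundary. This proves (2) for every $\omega$, round or not.

Finally, the mean curvature vector $H=\Delta u/E$ satisfies $\int|H|^2\,dA=\int|\nabla\beta|^2=8\pi R^2$. This distinguishes the examples. ∎

## 5. Proof of Theorem D

Use the induced metric, and identify $TM$ with its image. The hypotheses give real functions $\phi,\beta$ on $M$ with $d\phi=\langle iu,du\rangle$ and $H=\Delta u=i\nabla\beta$. With $s=\frac12(|u|^2-1)$ we have
$$u=\nabla s-i\nabla\phi,\qquad\Delta\phi=\nabla\beta\cdot\nabla s.$$
Interior variations give $\Delta\beta=0$. Then (2) becomes
$$\int_{\omega\cap\partial M}\big(\langle i\nabla f,\nu\rangle-f\beta_\nu\big)=0.$$
As in Lemma 2(a), $\phi_\nu=0$. So $\nabla\phi$ is tangent to $\partial M$, and $u=\sigma\nu-i\nabla\phi$ there, where $\sigma=s_\nu\ge0$.

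Where $\sigma>0$, the vector $iu$ is not tangent to $\partial M$. So any smooth function with small support in that part of $\partial M$ is the boundary value of $f\circ u$ for a test function $f$ that is constant along Hopf circles near $u(\overline\omega\cap\partial M)$. The relation $\langle i\nabla f,u\rangle=0$ reads $\sigma\langle i\nabla f,\nu\rangle=\nabla\phi\cdot\nabla(f\circ u)$. Hence
$$\beta_\nu=-\operatorname{div}_{\partial M}(\nabla\phi/\sigma)\quad\text{on }\{\sigma>0\}.\tag{17}$$

It follows that
$$\nabla\phi\cdot\nabla\sigma=\sigma\,(\Delta_{\partial M}\phi+\sigma\beta_\nu).$$
This also holds where $\sigma=0$, since such points are minima of $\sigma$. So the compact set $\{\sigma=0\}$ is invariant under the flow of $\nabla\phi$. On it $|\nabla\phi|=1$, so $\phi$ would be unbounded along any flow line in it. Therefore $\sigma>0$ everywhere.

The field $\nabla\phi-s\nabla\beta$ is divergence free and tangent to $\partial M$. Together with (17), this gives
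$$0\ge\int_Ms|\nabla\beta|^2=\int_M\nabla\phi\cdot\nabla\beta=\int_{\partial M}\phi\,\beta_\nu=\int_{\partial M}\frac{|\nabla\phi|^2}{\sigma}.$$
So $\nabla\phi=0$ on $\partial M$. By (17), $\beta_\nu=0$, and $\beta$ is constant. Then $\phi$ is harmonic with $\phi_\nu=0$, so it is constant too.

The last step is as in [GMY]. The immersion is minimal, $u=\nabla s$ and $\Delta s=n$. Thus $s<0$ in the interior, and $u=0$ at a minimum of $s$. Near that point the image is smooth and invariant under contractions, so it is a piece of a Lagrangian plane $\Pi$. By analyticity, $u(M)\subset\Pi$. Now $u:M\to\Pi\cap\overline{\mathbb B}$ is a local diffeomorphism of compact manifolds preserving interior and boundary. It is a covering, hence a diffeomorphism. ∎

**Remark.** Exactness is needed. The annuli $(\cosh t\,e^{i\theta},\sinh t\,e^{-i\theta})/\sqrt{\cosh 2T}$, $|t|\le T$, lie in $\overline{\mathbb B}$ and have constant angle. Their form $\langle iu,du\rangle$ is a constant multiple of $d\theta$, and $\sigma$ is constant. So they satisfy $\phi_\nu=0$ and (17), and they are stationary.

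## 6. Interior regularity

Schoen–Wolfson [SW] and Pigati–Rivière [PR] proved interior regularity theorems for minimizers, and for maps stationary under contact variations of a Legendrian lift. Here only Hamiltonians on $\mathbb C^2$ are available, so we prove Proposition 1 directly. The use of a Liouville primitive in a test function comes from [SW]. The removal of the degenerate set is modelled on Radó's theorem.

Besides standard linear theory, we use two results.

- Every $C^1$ Hamiltonian stationary Lagrangian submanifold of $\mathbb C^n$ is real analytic (Chen–Warren [CW, Theorem 1.3]).
- Let $P_0$ and $P_1$ be a function and a vector field on a compact set. If $P_1$ is Lipschitz and $|P_0(q)-P_0(p)-P_1(p)\cdot(q-p)|\le C|q-p|^2$, then they are the restrictions of a $C^{1,1}$ function and its gradient (Whitney's theorem, [St, Ch. VI]).

### 6.1. A linear dichotomy

Let $k\in L^2$ be a $\mathbb C^2$-valued weak solution, on a planar open set, of
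$$k_y=(Lk)_x+F,\qquad |F|\le a|k|,\quad a\in L^p,\ p>2.\tag{18}$$
Here $L=e^{i\beta}J$ with $\beta$ uniformly continuous. For a disc $B$, let $k_B$ be the mean of $k$, and put
$$m(B)=\|k\|_B,\qquad v(B)=\|k-k_B\|_B.$$
Call $z_0$ **good** if $m(B)>0$ for small discs $B$ centred near $z_0$, and $v(B)/m(B)\to0$ uniformly as their radius tends to $0$. The good points form an open set.

**Lemma 3.** *At points $z$ that are not good, $m(B_r(z))\le Cr^{1/2}$ for small $r$, locally uniformly in $z$.*

*Proof.* Let $B$ have radius $r$, let $L_0$ be the value of $L$ at its centre, and put $\varepsilon(B)=\operatorname{osc}_B\beta+r^{1-2/p}\|a\|_{L^p}$. The operator $\partial_y-L_0\partial_x$ is a Cauchy–Riemann operator. Let $k'$ be the convolution of its fundamental solution with
$$\partial_x\big(1_B(L-L_0)k\big)+1_BF.$$
The $L^2$ bound for the Beurling transform and Young's inequality give $\|k'\|_B\le C\varepsilon(B)m(B)$. Since $k-k'$ is holomorphic in $B$,
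$$v(\theta B)\le C\theta\,v(B)+C\theta^{-1}\varepsilon(B)\,m(B),\qquad 0<\theta<1.\tag{19}$$
Also $m(\theta B)\ge m(B)-(1+\theta^{-1})v(B)$. So there are $\theta_0,\varepsilon_0>0$ such that $v(B)<\varepsilon_0m(B)$ implies
$$m(\theta B)\ge\tfrac12m(B)\ \ (\theta_0\le\theta\le1),\qquad \frac vm(\theta_0B)\le\frac12\,\frac vm(B)+C\varepsilon(B).$$

If $v<\varepsilon_0m$ on one sufficiently small disc centred at $z$, the same holds for nearby centres, and iteration shows that $z$ is good. Otherwise $\varepsilon_0m\le v\le m$ on all small discs centred at $z$. Then (19) gives $m(\theta B)\le\theta^{1/2}m(B)$ for a fixed small $\theta$ and all radii below a uniform threshold. Iterating proves the lemma. ∎

We will apply this with $k=Mu_x$, where $M$ is continuous and $SU(2)$-valued. Then $du=M^{-1}(k\,dx+Lk\,dy)$. Let $A_B$ be the conformal linear map obtained by freezing $M,L$ at the centre of $B$ and replacing $k$ by $k_B$.

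Near a good point, let $B$ have radius $r$, and let $B'$ have radius $tr\le r$ and centre in $B\cap\overline D$. Comparing means along a dyadic chain gives
$$\|du-A_B\|_{B'\cap D}\le o(1)\,t^{-1/2}|A_B|\quad\text{as }r\to0.\tag{20}$$
By Morrey's lemma,
$$|u(z)-u(z')-A_B(z-z')|\le o(1)\,r|A_B|\qquad(z,z'\in B\cap\overline D).\tag{21}$$
Taking $B=B_{2|z-z'|}(z)$ shows that $u$ is injective near a good point.

### 6.2. Proof of Proposition 1

By (3) and the continuity of $\beta$, we have $u\in W^{1,q}_{\rm loc}$ for all $q<\infty$, with scale-invariant estimates on small discs. The function $k=u_x$ solves (18) with $F=0$. Fix a good point $z_0$.

**Step 1: an additional test function.** In any affine unitary coordinates, write $u=X+iY$ with $X,Y\in\mathbb R^2$. Let $\varphi$ be a primitive of the closed form $Y\cdot dX$.

For $z,z'$ near $z_0$, put $r=2|z-z'|$, $B=B_r(z)$ and $\psi=\varphi-Y(z)\cdot X$. By (21), $|d\psi|\le Cr|A_B||du|$ on $2B$. Then (20), Morrey's lemma and (21) give
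$$|\psi(z')-\psi(z)|\le Cr^2|A_B|^2\le C|u(z')-u(z)|^2.$$
Whitney's theorem provides $P\in C^{1,1}(\mathbb C^2)$ with $P\circ u=\varphi$ and $(\nabla P)\circ u=Y\in\mathbb R^2$ near $z_0$.

Let $\omega$ be a small disc near $z_0$ for which (2) holds, and let $\zeta\in C_c^\infty(\mathbb R^2)$ vanish near $X(\partial\omega)$. Use $f=\zeta(X)$ and $f=\zeta(X)P$. The second choice is justified by mollifying $P$, since the resulting fields converge weakly in $W^{1,2}$. We get
$$\int_\omega dY\cdot d(\nabla\zeta(X))=0,\qquad \int_\omega dY\cdot d\big(\zeta(X)Y+\varphi\nabla\zeta(X)\big)=0.\tag{22}$$

**Step 2: decay.** Put $e(B)=\|du-(du)_B\|_B$. We claim that, for a small universal $\theta$,
$$e(\theta B)\le\tfrac12e(B)$$
for all sufficiently small discs near $z_0$.

Suppose this fails on discs whose radii tend to $0$. Almost everywhere $du$ belongs to the cone $[0,\infty)\cdot U(2)$. So on each disc some element $A$ of the cone satisfies $\|du-A\|_B\le2e(B)$, and $e(B)=o(|A|)$ by (20).

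Rescale the discs to $B_4$, and normalize $A$ to be the inclusion $\iota:\mathbb R^2\to\mathbb C^2$. We obtain maps $u_j=X_j+iY_j$ with
$$0<\delta_j:=\|du_j-\iota\|_{B_4}\to0,\qquad \beta_j\to0\ \text{uniformly}.$$
Normalize $u_j-\iota$ and $\varphi_j$ to have mean zero on $B_3$. By the $W^{1,q}$ estimates and interpolation, $u_j\to\iota$ in $W^{1,4}(B_3)$, and hence uniformly there.

Along a subsequence, $Y_j/\delta_j\to Y_\infty$ weakly in $W^{1,2}(B_3)$ and strongly in $L^4$. Therefore $\varphi_j/\delta_j\to\varphi_\infty$ strongly in $W^{1,2}$, with $\nabla\varphi_\infty=Y_\infty$.

Apply (22) with $\zeta\in C_c^\infty(B_1)$ and $B_2\subset\omega\subset B_3$. The first identity shows that $\varphi_\infty$ is biharmonic in $B_1$. The second gives
$$\lim_j\int_\omega\zeta(X_j)\frac{|dY_j|^2}{\delta_j^2}=-\int dY_\infty\cdot\big(Y_\infty\,d\zeta+d(\varphi_\infty\nabla\zeta)\big)=\int\zeta\,|dY_\infty|^2.$$
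The last equality is the biharmonic equation tested with $\zeta\varphi_\infty$. Hence $Y_j/\delta_j$ converges strongly in $W^{1,2}(B_{1/2})$.

The real part of $e^{-i\beta/2}u_y=e^{i\beta/2}Ju_x$ is
$$X_y-JX_x=-\tan(\beta/2)\,(Y_y-JY_x).$$
So $\bar\partial X_j/\delta_j\to0$ in $L^2$. A subsequence of $(X_j-\iota)/\delta_j$ therefore converges in $W^{1,2}_{\rm loc}$ to a holomorphic map.

Thus $(u_j-\iota)/\delta_j$ converges strongly in $W^{1,2}(B_{1/2})$ to a map that is biharmonic on $B_1$, with universally bounded energy. This gives $\limsup e(B_{4\theta})/\delta_j\le C\theta$. Failure of the claim gives $e(B_{4\theta})/\delta_j\ge1/4$, a contradiction for small $\theta$.

By Campanato's criterion, $u\in C^{1,\alpha}$ near $z_0$. For small discs centred at $z_0$ we have $|du(z_0)-(du)_B|\le Ce(B)=o(|(du)_B|)$, so $du(z_0)\neq0$. By Chen–Warren the image is analytic near $u(z_0)$. Its conformal parametrization $u$ is then smooth, and (2) says that $\beta$ is harmonic near $z_0$.

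**Step 3: the remaining points.** Let $S$ be the relatively closed set of points that are not good. Since $u$ is nonconstant, Lemma 3 shows that $S\ne D$. On $D\setminus S$, the Gauss equation gives
$$\Delta\log|u_x|=-KE\ge-\tfrac14|H|^2E=-\tfrac14|\nabla\beta|^2.$$
Hence $U=\log|u_x|+\beta^2/8$ is subharmonic there.

The mean value inequality for $e^{2U}$ and Lemma 3 give $|u_x|\le C\operatorname{dist}(\cdot,S)^{1/2}$ locally near $S$. So $U$, extended by $-\infty$ on $S$, is subharmonic in $D$. Thus $S$ is polar. Closed polar sets are removable for bounded harmonic functions, so $\beta$ is harmonic in $D$. By (3), $u$ is smooth. ∎

## 7. Proof of Theorem C

### Part 1

Extend $N$ as $\nabla d_\Omega$ near $u(\partial D)$. The Legendrian condition and the fact that $d_\Omega(u)=0$ on $\partial D$ combine to give
$$\sum_{l=1}^2\int_D d\big(\zeta\,\overline{N_l(u)}\big)\wedge du_l=0.\tag{23}$$
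By approximation, this holds for all complex $\zeta\in W^{1,2}\cap L^\infty$ supported near $\partial D$. We work in half-plane coordinates near a boundary point. After a constant rotation in $SU(2)$, we may assume $N(u)=(1,0)$ at that point.

**Step 1: higher integrability.** Let $B$ be a small disc centred in $\{y\ge0\}$, let $\eta$ be a cutoff in $B$, and let $b$ be the mean of $u_2$ on $B^+$. Taking $\zeta=\eta^2(u_2-b)$ in (23) and using $du_1\wedge du_2=e^{i\beta}E\,dx\wedge dy$ gives
$$\Big|\int\eta^2\,\overline{N_1(u)}\,e^{i\beta}E\Big|\le C\int\eta|\nabla\eta||u_2-b||du|+C\int\eta^2|u_2-b||du|^2.$$
By continuity, $\overline{N_1(u)}e^{i\beta}$ is close to a constant of modulus one, and $|u_2-b|$ is small. Therefore
$$\int\eta^2|du|^2\le C\int|\nabla\eta|^2|u_2-b|^2.$$
The Sobolev–Poincaré inequality and Gehring's lemma give $u\in W^{1,p}(D)$ for some $p>2$.

**Step 2: reflection.** Put
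$$M=\begin{pmatrix}\overline{N_1}&\overline{N_2}\\-N_2&N_1\end{pmatrix}(u)\in SU(2),\qquad k=Mu_x.$$
Then $M\,du=k\,dx+Lk\,dy$ has exterior derivative $dM\wedge du$. So $k$ solves (18) in $\{y>0\}$, with $a=C|du|$. By (23), the first component of this equation may be tested with functions that do not vanish on the axis.

Extend $k_1$ oddly, and extend $k_2,\beta,a$ evenly. Splitting test functions into even and odd parts shows that (18) holds across the axis. Let $S$ be the set of points of the axis that are not good.

**Step 3: $G$ is locally constant on the axis outside $S$.** Near a good axis point $x_0$, the map $u$ is injective by (21). For $x$ near $x_0$ and small $r$, put
$$B=B_{2r}(x),\qquad A=A_B,\qquad\lambda=r|A|.$$
Then $\lambda\to0$ as $r\to0$. Since $k_1$ is odd, $A\partial_x\perp\mathbb CN(u(x))$ and $A\partial_y\in\mathbb CN(u(x))$. By (21) there is an affine function $\ell$ on $\mathbb R^2$ such that $|\nabla\ell|\le C/\lambda$ and
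$$\ell\big(\pi(u(x+rt))\big)=t+o(1)\qquad(|t|\le2).$$

Fix a smooth $h$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. Let $\chi$ be a standard cutoff for $B_r(x)\subset B$. Set
$$f=f_{x,r}=h\circ\ell\circ\pi,\qquad V=V_{x,r}=\chi\,i\nabla f(u).$$
Then $|V|\le C/\lambda$ and $\|dV\|_{L^2}\le C/\lambda$, and
$$\Lambda(V)=\int\langle dV,du\rangle+\int G\,d\chi\wedge d(f\circ u).$$

In the first integral, (20) allows us to replace $du$ by $A$ with error $o(1)$. What remains is $-\int_{\mathbb R}\langle V,A\partial_y\rangle\,dx$. This is $o(1)$, because $V\perp\mathbb CN(u)$ on the axis and $N(u)$ is continuous.

The form $d\chi\wedge d(f\circ u)$ has integral $1$ and $L^2$ norm at most $C/r$. By (5) we conclude that, uniformly in $x$,
$$\Lambda(V_{x,r})=G(x+ir)+o(1).$$

Fix $x'>x_0$ near $x_0$ and a small $r'$. Patch $f_{x,r}$, the constant $1$, and $1-f_{x',r'}$ at the points $x\pm r$ and $x'\pm r'$. Since $\Lambda$ depends only on traces, (6) gives $\Lambda(V_{x,r})=\Lambda(V_{x',r'})$. Hence $G(x+ir)$ converges uniformly to a constant for $x$ near $x_0$. By Schwarz reflection, the even extension of $\beta$ is harmonic outside $S$.

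**Step 4: removing $S$.** Where $\beta$ is smooth, $\tilde k=e^{-i\beta/2}k$ satisfies
$$|\tilde k_y-J\tilde k_x|\le(C|\nabla\beta|+a)\,|\tilde k|.\tag{24}$$
So $k\in W^{1,p}_{\rm loc}$ outside $S$.

In $\{y\ge0\}\setminus S$, the expression $\tilde k_y-J\tilde k_x$ is a smooth function of $(z,u,du)$. The boundary condition $\tilde k_1=0$ is totally real for $J$. The usual bootstrap for the Cauchy–Riemann operator shows that $u$ is smooth up to the axis outside $S$.

At distance $d$ from $S$ we have $|\nabla\beta|\le C/d$. The scaled interior estimate for (24) and Lemma 3 then give $|k|\le Cd^{1/2}$. Thus $k$ is continuous and vanishes on $S$.

At an axis point where $k\ne0$, we have $u_x\perp\mathbb CN$ and $u_y=\mu N(u)$ with $\mu$ complex. Hence
$$\big|\partial_y\log|u_x|\big|=\frac{|\langle\mu\,\partial_x(N(u)),u_x\rangle|}{E}\le C|u_x|,\qquad\beta_y=0.$$
For a large constant $C'$, the even function
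$$\log|k|+\beta^2/8+C'|y|$$
therefore has nonnegative upward derivative at these points. It is subharmonic off the axis by Proposition 1, and it tends to $-\infty$ at the zeros of $k$. So it is subharmonic across the axis.

It follows that $S$ is polar, and the even extension of $\beta$ is harmonic across $S$. Hence $\beta_\nu=0$ on all of $\partial D$, and $\beta$ is constant.

Now $u$ is harmonic, and the bootstrap above gives $u\in C^\infty(\overline D)$. By the similarity principle applied to (24), $du$ has finitely many zeros. At every other boundary point, $u_\nu\in\mathbb CN$ and Lemma 2(a) give $u_\nu\in\mathbb RN$. This proves Part 1.

### Part 2

By Part 1 and Lemma 2(b), it suffices to prove that $u$ is continuous on $\overline D$. Put $d=1-|z|$. Proposition 1 and the mean value inequality give
$$d\,|du(z)|\le C\|du\|_{L^2(B_d(z))}\to0\quad\text{as }d\to0.\tag{25}$$

A locally Lipschitz function $w\in W_0^{1,2}(D)$ with $d\,|\nabla w|\to0$ tends uniformly to $0$ at $\partial D$. Indeed, its mean on $B_{d/2}(z)$ tends to $0$ by Poincaré's inequality, and so does its oscillation there. Applying this to $|u|-1$ shows that $u$ is bounded and $|u|\to1$.

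The Legendrian condition now says that $\phi\in W^{1,2}$ has constant trace, which we take to be $0$. Thus $w=s+i\phi$ belongs to $W^{1,2}_0$ and tends uniformly to $0$ at $\partial D$. Since $dw=\sum_l\bar u_l\,du_l$, equations (1) and (3) give
$$\operatorname{div}(e^{-i\beta}\nabla w)=e^{-i\beta}|du|^2,\qquad|\nabla w|^2=\tfrac12|u|^2|du|^2.$$

Test with $\eta^2\bar w$, where $\eta$ is a cutoff for small discs $B_r\subset B_{2r}$ centred on $\partial D$. There $w$ is small, $|u|$ is close to $1$ and $\beta$ is nearly constant. Absorbing the quadratic term and using Poincaré's inequality, we obtain
$$\int_{B_r\cap D}|\nabla w|^2\le C\int_{(B_{2r}\setminus B_r)\cap D}|\nabla w|^2.$$
Hole filling gives $\int_{B_r\cap D}|du|^2\le Cr^{2\alpha}$ for some $\alpha>0$. By (25), $|du|\le Cd^{\alpha-1}$. So $u$ is Hölder continuous on $\overline D$. ∎
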